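# Oscillation of a Camphor Grain in a Finite Channel near and far from Onset

Claude

*Autonomous unpublished manuscript*

**Abstract.** A camphor grain in a water channel starts to oscillate when the resistance is low enough. Existing theories of this motion rely on expansions at small amplitude or on quasi-steady approximations. We study the point-grain model with inertia and with the full memory of the concentration field, and prove that periodic oscillations exist far from onset. For any positive mass, they exist at every resistance below the Hopf threshold if the channel is sufficiently short or sufficiently long. If the dimensionless mass is at least 1/2, this holds for every length. A massless grain has a periodic oscillation at any resistance below 1/2 once the channel is long enough. We also obtain the exact threshold for every mass. The bifurcation is supercritical for all masses if and only if the length $R$ satisfies $R\le3\tanh R$, and it is subcritical for all masses in long channels.

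## I. Introduction

A particle that releases a surfactant can propel itself even when its shape is symmetric, because it is pushed away from its own trail. Camphor on water is the standard example [1,2]. In a closed channel the surfactant also accumulates near the ends, and the grain travels back and forth.

Koyano, Sakurai, and Kitahata [3] modeled this motion by a point source coupled to a diffusing field. They expanded the force in time derivatives of the position and truncated the expansion. The resulting ordinary differential equation has a Hopf bifurcation at a resistance $C(R)$ that does not depend on the mass. They also gave a criterion for its type.

Alexandre *et al.* [4] avoided the truncation for a massless particle in a harmonic trap, and proposed the bounded system with inertia as a further problem. The closest work to ours is that of Anderson and Dean [5], who treated the channel without inertia. They found the exact threshold and the cubic amplitude equation. They described large oscillations by simulation and by a quasi-steady approximation that takes periodicity as given. The reflection of slowly moving disks has also been analyzed near the onset of translation [6].

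An unstable rest state does not by itself imply periodic motion, since the phase space is infinite-dimensional. To our knowledge, periodic motion has not been proved to exist in this model away from onset. Nor are we aware of a determination of the type of bifurcation that covers all masses. We address both questions.

Section II introduces the model. Section III gives the threshold and the type of bifurcation. Section IV contains the main result, the existence of oscillations far from onset. Its meaning and limits are discussed in Sec. V, and the estimates are proved in the Appendices.

## II. Mathematical Model

Let $R=2L$ be the channel length and $X(t)\in[-L,L]$ the position measured from the center. The dimensionless model of Ref. [3] is

$$m\ddot X+\eta\dot X=F,\qquad F=-u_x(X+0,t)-u_x(X-0,t),\tag{1}$$

$$u_t=u_{xx}-u+\delta(x-X),\qquad u_x(\pm L,t)=0.\tag{2}$$

Here $u$ is the concentration, $m\ge0$ the mass, and $\eta>0$ the resistance coefficient. Reference [5] is the case $m=0$. For $k\ge1$ we write

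$$\kappa_k=k\pi/R,\quad a_k=1+\kappa_k^2,\quad b=a_1,\quad e_k(x)=L^{-1/2}\cos\kappa_k(x+L).$$

We consider Lipschitz trajectories defined for all times. The bounded solution of Eq. (2) is $u=\int_0^\infty e^{-s}G(x,X(t-s),s)\,ds$, where $G$ is the Neumann heat kernel. The jumps of a single-layer heat potential cancel in the sum of the two one-sided derivatives [7]. Hence, for $|X(t)|<L$,

$$F(t)=\int_0^\infty K(X(t),X(t-s),s)\,ds,\qquad K=-2e^{-s}\partial_xG=-2\sum_ke^{-a_ks}e_k'(x)e_k(y).\tag{3}$$

We call $s$ the age of a contribution. A grain held at $x$ feels the force $-W'(x)$, where $W=(\cosh2x-1)/(2\sinh R)$ [3]. We set $\gamma=W''(0)=2/\sinh R$.

This force is finite at the walls, so a heavy grain may reach them. Equations (1) and (2) give no rule for that event, and we adopt elastic reflection, $\dot X\to-\dot X$. The rule plays no role in Sec. III or when $m=0$.

A *symmetric oscillation* is a solution with finitely many reflections per period such that, for some $\tau>0$,

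$$X(t+\tau)=-X(t),\qquad X>0\ \text{on }(0,\tau),\qquad\dot X(0)>0.$$

It crosses the center exactly twice per period.

## III. Analysis of the onset

### A. Threshold

Put $\beta_k=2\kappa_k^2/L$ and $A(s)=\sum_{k\text{ odd}}\beta_ke^{-a_ks}$. The linear part of Eq. (3) is

$$-\gamma X(t)+\int_0^\infty A(s)[X(t)-X(t-s)]\,ds.\tag{4}$$

With $\mu=\sqrt{1+\lambda}$, we use the partial fractions

$$\phi(\lambda)=\mu\tanh\mu L=\frac2L\sum_{k\text{ odd}}\frac{1+\lambda}{a_k+\lambda},\qquad\psi(\lambda)=\mu\coth\mu L=\frac1L+\frac2L\sum_{k\text{ even}}\frac{1+\lambda}{a_k+\lambda}.\tag{5}$$

The growth rates of the position are the zeros of

$$D(\lambda)=m\lambda^2+\eta\lambda+\gamma-\sum_{k\text{ odd}}\frac{\beta_k\lambda}{a_k(a_k+\lambda)}=m\lambda^2+\eta\lambda+\coth L-\phi(\lambda).\tag{6}$$

For $m=0$ this is the function found in Ref. [5]. We denote the threshold $C(R)$ of Ref. [3] by

$$\eta_\infty=\int_0^\infty sA(s)\,ds=\sum_{k\text{ odd}}\frac{\beta_k}{a_k^2}=\frac{\sinh R+R}{2(\cosh R+1)}<1.$$

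**Theorem 1.** The equation $m\omega^2+\operatorname{Re}\phi(i\omega)=\coth L$ has exactly one positive root $\omega_c$. Let $\eta_c=\operatorname{Im}\phi(i\omega_c)/\omega_c$. For $\eta>\eta_c$, $D$ has no zero with $\operatorname{Re}\lambda\ge0$. For $\eta<\eta_c$ it has exactly two. The threshold $\eta_c$ increases strictly with $m$ and tends to $\eta_\infty$ as $m\to\infty$.

*Proof.* All sums here are over odd $k$. The function

$$\operatorname{Re}D(i\omega)=\gamma-m\omega^2-\sum\frac{\beta_k\omega^2}{a_k(a_k^2+\omega^2)}$$

decreases strictly from $\gamma$ to $-\infty$. Its root $\omega_c$ decreases to zero as $m$ grows. The imaginary part vanishes there only for $\eta=\eta_c=\sum\beta_k/(a_k^2+\omega_c^2)$. This proves the first and last assertions.

At threshold, $D'=D'(i\omega_c)$ satisfies

$$\operatorname{Re}D'=\sum\frac{2\beta_k\omega_c^2}{(a_k^2+\omega_c^2)^2}>0,\qquad\operatorname{Im}D'=2m\omega_c+\sum\frac{2\beta_ka_k\omega_c}{(a_k^2+\omega_c^2)^2}>0.\tag{7}$$

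The zeros $\pm i\omega_c$ are therefore simple, and $\operatorname{Re}(d\lambda/d\eta)=-\omega_c\operatorname{Im}D'/|D'|^2<0$.

Now let $\eta>\eta_\infty$ and $\operatorname{Re}\lambda\ge0$. For real $\lambda$ we have $D>0$. For nonreal $\lambda$,

$$\operatorname{Im}D/\operatorname{Im}\lambda=2m\operatorname{Re}\lambda+\eta-\sum\beta_k|a_k+\lambda|^{-2}>0.$$

No zeros enter the half-plane from infinity as $\eta$ decreases, because $\phi=O(|\lambda|^{1/2})$ there. The count follows. ∎

As $R\to\infty$, we have $\omega_c\to0$ and $\eta_c\to1/2$, uniformly in $m$.

### B. Type of bifurcation

Set $P=(1+\lambda)\phi$, $Q=(1+\lambda)\psi$, and

$$N=\tfrac32P(i\omega_c)+\tfrac12P(-i\omega_c)-\tfrac32Q(0)-\tfrac12Q(2i\omega_c),$$

$$\Lambda=\frac{\operatorname{Im}N}{\omega_c}+\frac{\operatorname{Re}N\,\operatorname{Re}D'}{\omega_c\operatorname{Im}D'}.\tag{8}$$

The combination $-2N$ is the function $h$ of Anderson and Dean [5]. The new content of the next theorem is the sign of $\Lambda$. Let $R_*\approx2.98$ be the positive root of $R=3\tanh R$.

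**Theorem 2.** A branch of symmetric oscillations $X=\alpha\sin\omega t+O(\alpha^3)$ bifurcates from rest, with

$$\eta=\eta_c+\tfrac14\Lambda\alpha^2+O(\alpha^4),\qquad\omega=\omega_c+O(\alpha^2).$$

1. If $R\le R_*$, then $\Lambda<0$ (supercritical) for every $m\ge0$.
2. If $R>R_*$, then $\Lambda>0$ (subcritical) for all sufficiently large $m$.
3. If $R$ is sufficiently large, then $\Lambda>0$ for every $m\ge0$.

*Proof.* Let $\mathcal Y$ be the space of $C^1$ functions with $\zeta(\theta+\pi)=-\zeta(\theta)$. Let $\mathcal A$ be its affine subspace with $\zeta(0)=0$ and $\zeta'(0)=1$. For $X=\alpha\zeta(\omega t)$ with $\zeta\in\mathcal A$, Eq. (1) becomes

$$\Phi:=\zeta-(m\omega^2\partial_\theta^2+\eta\omega\partial_\theta)^{-1}(F/\alpha)=0.\tag{9}$$

At $\alpha=0$, $F/\alpha$ is the linear force (4). By Appendix B, $\Phi$ is analytic and even in $\alpha$ near $\alpha=0$, and it is a compact perturbation of the identity.

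At $(\zeta,\omega,\eta,\alpha)=(\sin\theta,\omega_c,\eta_c,0)$, the kernel of $\partial_\zeta\Phi$ in $\mathcal Y$ consists of the first harmonics. Its range consists of the functions without first harmonics. The normalization of $\mathcal A$ removes the kernel. The derivatives with respect to $\omega$ and $\eta$ supply the missing range, since $iD'$ and $i\omega_c$ are independent over the reals by Eq. (7).

The derivative with respect to $(\zeta,\omega,\eta)$ is thus invertible, and the implicit function theorem gives the branch. By Appendix A, the first harmonic of Eq. (1) reads $D(i\omega)=N\alpha^2/4+O(\alpha^4)$. Hence

$$iD'(\omega-\omega_c)+i\omega_c(\eta-\eta_c)=N\alpha^2/4+O(\alpha^4).$$

Multiplying by $\overline{D'}$ and taking real parts gives Eq. (8). The signs are proved in Appendix A. ∎

## IV. Oscillation far from the onset

**Theorem 3.** There is a finite, nonincreasing function $R_0(\eta)$ with the following property. Let $m\ge0$ and $0<\eta<\eta_c(R,m)$. A symmetric oscillation exists if either

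$$\text{(i)}\quad\eta\le m(1+\pi^2/R^2)\qquad\text{or}\qquad\text{(ii)}\quad R\ge R_0(\eta).$$

In case (ii), the grain never touches a wall if $m$ is below a positive constant that depends only on $\eta$.

**Corollary.** A symmetric oscillation exists for *every* $\eta\in(0,\eta_c)$ in each of the following cases:

- $m\ge1/2$;
- $R^3\le2\pi^2m$;
- $m>0$ and $R\ge R_0(m)$.

The first two cases follow from (i), because $\eta_\infty\le R/2$ and $\eta_\infty\le b/2$. The latter uses $R^3\le6\cosh R$. In the third case, we use (i) for $\eta\le m$ and (ii) for $\eta>m$.

The proof of Theorem 3 continues the Hopf branch while keeping track of the zeros of $X$. This strategy goes back to Rabinowitz [8] and, for delay equations, to Nussbaum [9]. The work specific to the present model is to show that the zeros stay simple and the period stays bounded, although the memory is infinite.

### A. Soft walls and a priori estimates

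We denote the target parameters by $(\eta_0,m_0)$. For $m_0>0$ we first replace reflection by a potential, as is usual for bounce orbits [10]:

$$m\ddot X+\eta\dot X=F-U'(X).\tag{10}$$

Here $U$ is smooth, even, and convex. It vanishes for $|x|\le L-\varepsilon$ and diverges at $\pm L$. For $m_0=0$ we take $U=0$.

We join $\eta=3$ to the target by a path with parameter $p\in[0,1]$.

- In case (i), we lower $\eta$ to $\eta_0$ at $m=\max(m_0,3)$, and then lower $m$ to $m_0$. Thus $\eta\le mb$ throughout.
- In case (ii), we lower $\eta$ at $m=m_0$. We may assume $m_0\le1$, since otherwise (i) applies.

By Theorem 1, either path meets the threshold exactly once, at a value $p_c$ where only $\eta$ is varying.

A *half wave* is a nonzero solution of Eq. (10) with $X(t+\tau)=-X(t)$ and $X\ge0$ on $[0,\tau]$. The following statements hold for all half waves, uniformly along the path and for all small $\varepsilon$.

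**(a)** We have $\eta^2(1+\pi/\tau)\le8$ and $|\dot X|\le V$, and $U(X)$ is bounded. There is $d>0$ such that $F\le-1/2$ whenever $X\ge L-d$. For $L\ge1$, $V$ and $d$ depend only on $\eta_0$. (Appendices B and C.)

**(b)** Every half wave is a symmetric oscillation of Eq. (10). (Appendix C for case (i), Appendix D for case (ii).)

**(c)** If the amplitudes $r=\max X$ of a sequence of half waves tend to zero, then $p\to p_c$, $\tau\to\pi/\omega_c$, and $X/r\to\sin\omega_ct$ locally in $C^1$. (Appendix E.)

**(d)** The half period $\tau$ is bounded above. (Appendix E.)

### B. Existence for soft walls

Replace $F$ by $F-U'$ in Eq. (9), and regard $(\zeta,\omega,p)$ as the unknown. Since $\mathcal A$ has codimension two, we identify $\mathcal A\times\mathbb R^2$ with $\mathcal Y$. Then $\Phi$ is a compact perturbation of the identity, with parameter $\alpha\ge0$. We work in the relatively open set

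$$\Omega=\{\zeta>0\text{ on }(0,\pi),\ \ \omega>0,\ \ 0<p<1,\ \ \alpha\max|\zeta|<L\}.$$

Suppose there is no half wave at $p=1$. We claim that the zero set of $\Phi$ in $\Omega$ is then compact.

Along a sequence of zeros, (a) and (d) keep $\omega$ in a compact subset of $(0,\infty)$. The functions $\alpha\zeta$ are bounded in $C^1$. They stay away from the walls, because $U$ is bounded for $m>0$, and because $F=0$ at a maximum for $m=0$. By compactness of the force, a subsequence converges in $C^1$.

A nonzero limit is a half wave. It has $p\ne0$ by (a) and $p\ne1$ by assumption, so it lies in $\Omega$ by (b). If the limit is zero, (c) shows that $(\zeta,\omega,p,\alpha)\to(\sin\theta,\omega_c,p_c,0)\in\Omega$. This proves the claim.

When the zero set of a homotopy is compact, the Leray–Schauder degree on the slices of a neighborhood of that set is constant [11]. At $\alpha=0$ the only zero is $(\sin\theta,\omega_c,p_c)$. It is nondegenerate by the proof of Theorem 2, so the degree is $\pm1$. For large $\alpha$ there are no zeros, so the degree is $0$. This contradiction gives a half wave at the target.

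For $m_0=0$, the proof of Theorem 3 is complete.

### C. Removal of the soft walls

Let $m_0>0$ and $\varepsilon\to0$. By (a), (c), and (d), a subsequence converges locally uniformly to a nonzero periodic $X$. It solves Eq. (1) wherever $|X|<L$.

Where $X>L-d$, we have $m\ddot X+\eta\dot X\le-1/2$ as distributions. Thus $e^{\eta t/m}\dot X$ decreases strictly there, and each visit to this layer contains at most one contact. The contacts are therefore isolated.

The energies $m\dot X^2/2+U(X)$ of the approximations have the uniformly bounded derivatives $(F-\eta\dot X)\dot X$. Their limit is continuous and equals $m\dot X^2/2$ away from contacts. Hence every reflection is elastic.

The zeros of $X$ remain simple. In case (i), inequality (C2) passes to the limit. In case (ii), Appendix D applies to $X$ itself, since it uses the equation of motion only where $|X|\le L/2$.

Finally, crossing the layer to the wall costs kinetic energy at least $d/2$. No contact occurs if $m<d/V^2$. ∎

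## V. Discussion

Theorem 1 shows that the threshold of Ref. [3] is the infinite-mass limit of the true one, and that it is too large at every finite mass. The trail supplies less work per unit of squared velocity at higher frequency, and a lighter grain oscillates faster.

Theorem 2 shows that the change from supercritical to subcritical onset seen in Ref. [3] survives when the full memory is kept. It occurs even without inertia. In long channels, the small oscillations of the model of Ref. [5] therefore lie on the side where rest is linearly stable.

The two cases of Theorem 3 prevent the grain from stalling at the center for different reasons. In case (i), the velocity relaxation time $m/\eta$ is at least the lifetime $1/b$ of the slowest nonuniform mode of the field. In case (ii), the trail of the previous half cycle has faded by the time the grain returns.

We have not proved that the oscillation is unique or stable. The words supercritical and subcritical refer here to the direction of the branch. Existence far from onset also remains open when both $\eta>mb$ and $R<R_0(\eta)$, and we have not computed $R_0$.

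## VI. Summary

We analyzed the camphor grain in a finite channel without truncating its memory. We found the Hopf threshold for every mass, and the exact range of lengths in which the onset is supercritical for all masses. We then proved that periodic oscillations exist far from onset. For any positive mass they exist throughout the unstable range in short and in long channels, and for $m\ge1/2$ they do so in every channel.

## Appendix A: The cubic coefficient and its sign

Let $g(z,s)=(4\pi s)^{-1/2}e^{-z^2/4s}$. We split $K=K_0+K_1$, where

$$K_0=e^{-s}\,\frac{x-y}{s}\,g(x-y,s)$$

is the kernel of the infinite line. The Laplace transform of $K_1$ with respect to $s$ is

$$(\tanh\mu L-1)\cosh\mu x\sinh\mu y-(\coth\mu L-1)\sinh\mu x\cosh\mu y.$$

The cubic part of $K_0$ is $-e^{-s}s^{-5/2}(x-y)^3/(8\sqrt\pi)$. For a trigonometric polynomial $X$, its integral converges. It can be evaluated term by term through analytic continuation of the Gamma integral, which assigns $\frac43\sqrt\pi\,\mu^3$ to $\int_0^\infty s^{-5/2}e^{-\mu^2s}ds$. The two parts add up to the cubic force

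$$\tfrac16P(\partial_t)X^3+\tfrac12X^2P(\partial_t)X-\tfrac12XQ(\partial_t)X^2-\tfrac16Q(0)X^3.$$

For $X=Be^{i\omega_ct}+\text{c.c.}$, the coefficient of $e^{i\omega_ct}$ is $N|B|^2B$.

Below we write $\omega=\omega_c$. We also use the coefficient $E$ of Ref. [3],

$$E=P'(0)-Q'(0)=\frac{R\cosh R-3\sinh R}{\sinh^2R},$$

which has the sign of $R-R_*$.

**Statement 1.** Let $R\le R_*$. By Eqs. (7) and (8), it suffices to prove $\operatorname{Re}N<0$ and $\operatorname{Im}N<0$. We pair the modes by setting $z=\kappa_{2j-1}^2$ and $z'=\kappa_{2j}^2$, so that $1<z<z'\le4z$.

The real part is

$$\operatorname{Re}N=\left[2\operatorname{Re}\phi(i\omega)-\tfrac12\operatorname{Re}\psi(2i\omega)-\tfrac32\coth L\right]+\omega\left[\operatorname{Im}\psi(2i\omega)-2\operatorname{Im}\phi(i\omega)\right].$$

The first bracket is negative, since $\operatorname{Re}\phi(i\omega)\le\coth L<\operatorname{Re}\psi(2i\omega)$. By Eq. (5), the second equals

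$$\frac{4\omega}L\sum_j\left[\frac{z'}{(1+z')^2+4\omega^2}-\frac z{(1+z)^2+\omega^2}\right].$$

Each term is negative, because $(1+z)^2/z$ increases for $z>1$ and $4/z'\ge1/z$.

The imaginary part is given by

$$\frac{L\operatorname{Im}N}{2\omega}=-\frac12+\sum_jf_j(\omega^2),\qquad f_j(w)=\frac{z'^2}{(1+z')^2+4w}-\frac{z^2}{(1+z)^2+w}.$$

With $\omega^2$ replaced by $0$, the right side equals $LE/2\le0$. Moreover,

$$\frac{f_j(w)-f_j(0)}w=\frac{z^2/(1+z)^2}{(1+z)^2+w}-\frac{z'^2/(1+z')^2}{(1+z')^2/4+w}.$$

Comparing reciprocals shows that this is negative for all $w>0$ if $z(1+z')^2\le2z'(1+z)^2$. The condition holds for $j\ge2$, where $z'/z\le16/9$. It also holds for $j=1$ if $\kappa_1^2\le3/2$, and then $\operatorname{Im}N<0$.

Suppose instead that $z=\kappa_1^2>3/2$. The inequality $4/(x+y)\le1/x+1/y$ gives

$$f_1(w)=z^2\left[\frac4{(2z+\frac12)^2+w}-\frac1{(1+z)^2+w}\right]\le\frac{z^2}{3z^2-\frac34}\le\frac38.$$

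Since the derivative of $z^2/(1+z)^2$ is at most $2/z^2$,

$$\sum_{j\ge2}f_j(w)\le\sum_{j\ge2}f_j(0)\le\frac2{\kappa_1^2}\left(\frac19-\frac1{16}+\frac1{25}\right)<\frac18.$$

Again $\operatorname{Im}N<0$.

**Statement 2.** As $m\to\infty$, we have $\omega\to0$ and $\operatorname{Im}N/\omega\to E$. The second term of Eq. (8) is $O(1/m)$ by Eq. (7). Thus $\Lambda\to E$.

**Statement 3.** For large $R$, the equation for $\omega_c$ gives $\omega^2=O(\gamma)$ uniformly in $m$. The functions $P$ and $Q$ are analytic and uniformly bounded for $|\lambda|\le1/2$. Hence $\operatorname{Im}N/\omega=E+O(\gamma)$ and $\operatorname{Re}N=-2\gamma+O(\omega^2)$.

By Eq. (7), $\operatorname{Re}D'\le\omega\operatorname{Im}D'$. It follows that $\Lambda/\gamma=(R\coth R-3)/2+O(1)$ uniformly in $m$, which is positive for large $R$.

## Appendix B: Estimates of the force

From here on, $c$ and $C$ are positive constants that may change from line to line.

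**Signs.** We have

$$K<0\quad(0\le x\le y\le L,\ x<L,\ y>0),\qquad K\ge0\quad(y\le0\le x).\tag{B1}$$

Indeed, $G=\Theta(x-y,s)+\Theta(x+y+2L,s)$, where $\Theta$ is the heat kernel on a circle of length $4L$. It is even and strictly decreasing on $(0,2L)$, with negative derivative there. This gives the first inequality.

For $y<0$, the function $\partial_xG$ solves the heat equation on $(0,L)$ with zero initial data. It is negative at $x=0$ by reflection of the first inequality, and zero at $x=L$. The maximum principle gives the second inequality, and $y=0$ follows by continuity.

**Large ages.** For $s\ge s_0>0$, the series (3) gives

$$|\partial_x^i\partial_y^jK|\le Ce^{-bs}\quad(i+j\le3),\tag{B2}$$

$$K=-\frac{2\kappa_1}L\cos(\kappa_1x)\sin(\kappa_1y)\,e^{-bs}+O(e^{-a_2s}).\tag{B3}$$

The constant in (B2) is uniform for $L\ge1$.

**Images.** For $|x|\le L/2$, all image sources are at distance at least $L/2$, and $K_1(0,0,s)=0$. For $L\ge1$, summing their Gaussians gives

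$$|K_1|\le Ce^{-cL}(|x|+|y|)e^{-s/2}.\tag{B4}$$

**Compactness and analyticity.** Consider paths that stay away from the walls. The ages $s<s_0$ contribute $O(\sqrt{s_0}\,\|X\|_{C^1})$ to $F$. The remaining part is bounded by $C(s_0)\max|X|$ and has Lipschitz constant at most $C(s_0)\max|\dot X|$. Thus $F/\alpha$ is compact from $C^1$ to $C^0$, including at $\alpha=0$.

The exponent $(x-y)^2/4s$ in $K_0$ is bounded by $\max|X|\max|\dot X|$, also for complex paths. After the substitution $s=\theta/\omega$, the frequency enters only through the kernel. The integral (3) is therefore analytic near $X=0$. It is odd by symmetry.

**Size.** If $|\dot X|\le V$, then

$$|F|\le C(1+\sqrt V),\tag{B5}$$

uniformly for $L\ge1$. To see this, note first that

$$|K_0|\le Ce^{-s}\min(Vs^{-1/2},s^{-1})\le Ce^{-s}\sqrt V\,s^{-3/4}.$$

For a wall at distance $h$, the nearest image is at a distance $z\in[h,2h+Vs]$. Its term $(z/s)g(z,s)$ is at most $(2h/s)g(h,s)+C\min(Vs^{-1/2},s^{-1})$, and $\int_0^\infty(h/s)g(h,s)\,ds=1$. All other images are at distance at least $2L$.

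**Repulsion.** Let $h=L-X(t)\to0$. The ages $s>s_0$ contribute $O(h)$, by (B2) and $K(L,y,s)=0$. For $s<s_0$, the term of the nearest image is negative. The substitution $s=h^2s'$ and Fatou's lemma show that its integral has upper limit at most $-1$. The other terms are small with $s_0$. Hence $F\le-1/2$ for $h\le d(V)$, uniformly for $L\ge1$.

We take $d\le L/2$ and $\varepsilon<d/2$.

## Appendix C: Energy, frequency, and speed

For a periodic solution of Eq. (10), define

$$v_k=\int_0^\infty e^{-a_ks}[e_k(X(t-s))-e_k(X(t))]\,ds.$$

Then $\dot v_k=-a_kv_k-e_k'(X)\dot X/a_k$, and $F=-W'(X)+F_1$ with $F_1=-2\sum v_ke_k'(X)$. Since $v_k=O(k^{-3})$, all the series below converge uniformly.

Put $\mathcal E=m\dot X^2/2+W+U$ and $T=\sum a_kv_k^2$. Direct differentiation gives

$$\dot{\mathcal E}=F_1\dot X-\eta\dot X^2,\qquad\dot T=F_1\dot X-2\sum a_k^2v_k^2.\tag{C1}$$

**Frequency.** Averaging over a period gives $\eta\langle\dot X^2\rangle=2\sum\langle a_k^2v_k^2\rangle$. The forcing $e_k'(X)\dot X$ has zero mean, so its frequencies are at least $\omega=\pi/\tau$. By Parseval's identity,

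$$\eta\le\frac2L\sum_k\frac{\kappa_k^2}{a_k^2+\omega^2}\le\frac2L\sum_k\frac{\sqrt2}{1+\omega+\kappa_k^2}\le\sqrt{\frac8{1+\omega}}.$$

**Speed.** Let $f=\max|F|$ and $V=\max|\dot X|$. For $m=0$ we have $V\le f/\eta$, and (B5) bounds $V$.

For $m>0$, put $\mathcal E_0=m\dot X^2/2+U$ and $\chi=(|X|-L+\varepsilon)_+\operatorname{sgn}X$. Convexity gives $U\le\chi U'$. With $\vartheta=\eta/4m$, Young's inequality yields

$$\frac d{dt}(\mathcal E_0+\vartheta m\chi\dot X)\le-\vartheta\mathcal E_0+f^2/\eta+\vartheta\varepsilon f+\vartheta^2\varepsilon^2\eta.$$

Since $|\vartheta m\chi\dot X|\le\eta\varepsilon V/4$, periodicity implies

$$\max\mathcal E_0\le4mf^2/\eta^2+\varepsilon f+\vartheta\varepsilon^2\eta+\eta\varepsilon V/2.$$

For $\varepsilon\le m$ and $\eta\le3$, this gives $V^2\le8f^2/\eta^2+2f+3V+5$. Together with (B5), it bounds $V$, and then $U$. This completes (a).

**Simple zeros in case (i).** We use an indefinite energy, in the spirit of Smith's quadratic cones [12]. Let $H=\mathcal E-T$. If $\eta\le mb$, Eq. (C1) gives

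$$\dot H+2bH=(mb-\eta)\dot X^2+2b(W+U)+2\sum a_k(a_k-b)v_k^2\ge2bW.$$

Integrating from $-\infty$, we obtain

$$\mathcal E(t)\ge H(t)\ge2b\int_0^\infty e^{-2bs}W(X(t-s))\,ds>0.\tag{C2}$$

Thus $X$ and $\dot X$ never vanish together, which proves (b) in case (i).

**Trapping near rest.** Equation (C1) and Young's inequality also give

$$\frac d{dt}(\mathcal E+T)\le[\nu(X)-\eta]\dot X^2,\qquad\nu(x)=2\sum_k\frac{e_k'(x)^2}{a_k^2}.\tag{C3}$$

The function $\nu$ is continuous, and $\nu(0)=\eta_\infty$.

## Appendix D: Crossing of the center in a long channel

Let $m\le1$ and $\eta_0\le\eta\le3$. In this Appendix, constants depend only on $\eta_0$, and $L$ is large. The required size of $L$ defines $R_0(\eta_0)$, which then also works for larger resistances.

**Two preliminary bounds.** There is $y_0>0$ such that

$$-K(0,y,s)\ge cL^{-3}ye^{-bs}\qquad\text{for }0\le y\le\min(y_0,Vs).\tag{D1}$$

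For $s\le1$ this follows from the formula for $K_0$ and from (B4). For $s\ge1$ we use

$$-K(0,y,s)=\frac2L\sum_{k\text{ odd}}\kappa_k\sin(\kappa_ky)e^{-a_ks}.$$

Negative terms require $\kappa_k>\pi/y_0$. Their total size is $o(1)\,ye^{-5s}$ as $y_0\to0$, uniformly in $L$. They are outweighed by the terms with $1\le\kappa_k\le2$. The term $k=1$ then gives (D1).

Next, let $y(s)\ge0$ have Lipschitz constant $V$ on $[0,S]$, with $y(0)=0$. Let $s_1$ be the first time at which $y=y_0$, or $S$ if there is none. Then

$$\int_0^Se^{-bs}y\,ds\le C\int_0^{s_1}e^{-bs}y\,ds.\tag{D2}$$

Indeed, if $s_1<S$, the part beyond $s_1$ is at most $(y_0+V)e^{-bs_1}$, and the part before it is at least $y_0^2e^{-bs_1}/2V$.

**The half period is long.** Suppose $V\tau\le L/2$. At a time $t_*\in(0,\tau)$ where $X$ attains its maximum $r$, we have $F\le0$. There $K_0\ge0$ at all ages.

For ages in $[t_*,t_*+\tau]$ we have $r\le x-y\le Vs$, so $K_0\ge cre^{-C\tau}$. Since $\tau$ is bounded below by (a), (B4) gives $cre^{-C\tau}\le Cre^{-cL}$. In all cases, therefore, $\tau\ge c_1L$.

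**The grain keeps moving after a crossing.** Put

$$M=\int_{-\infty}^0e^{bt}|X(t)|\,dt>0,\qquad\sigma=c_2L,$$

where $c_2$ is small enough that $\sigma<\tau$ and $V\sigma\le L/2$. Suppose $0\le t\le\sigma$ and $x=X(t)$ is the maximum of $X$ on $[0,t]$. We divide the ages into four ranges, writing $y=X(t-s)$.

- For $s<t$, we have $K_0\ge0$. These ages contribute at least $-Ce^{-cL}x$.
- For $t<s<t+1$, we have $y\le0$. The formula for $K_0$ and (B4) give $K\ge ce^{-Ct}(x+|y|)$ if $c_2$ is small.
- For $t+1<s<t+\tau$, (B1) and (B2) give $K\ge\vartheta[K(0,y,s)-Cxe^{-bs}]$ for any $\vartheta\in[0,1]$. We take $\vartheta$ to be a small multiple of $e^{-Ct}$, so that the previous range absorbs the negative term.
- For $s>t+\tau$, we have $K\ge K(x,0,s)-C|y|e^{-bs}\ge-C|y|e^{-bs}$. These ages contribute at least $-Ce^{-b\tau}M$.

We apply (D1) and (D2) to the two middle ranges, using the oddness of $K(0,y,s)$ in $y$. For small $c_2$ and large $L$, the result is

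$$F(t)\ge ce^{-Ct}(x+L^{-3}M)-Ce^{-cL}(x+M)\ge\tfrac c2e^{-Ct}L^{-3}M.$$

We have $\dot X(0)\ge0$, and $F\le0$ would hold at the first later zero of $\dot X$. Hence $X$ increases strictly on $[0,\sigma]$. Integrating Eq. (10) over $[0,1]$ gives $X(1)\ge cL^{-3}M$. Consequently,

$$\int_0^\sigma e^{bt}X\,dt\ge cL^{-3}e^{\sigma-1}M\ge L^4M.\tag{D3}$$

**Every later zero is simple.** Let $X(t_0)=0$ with $\sigma<t_0\le\tau$. For ages below $t_0$ we use (B1), (D1), and (D2). For larger ages we use (B2) and $K(0,0,s)=0$. With (D3), this gives

$$F(t_0)\le e^{-bt_0}\left[-cL^{-3}\int_0^{t_0}e^{bt}X\,dt+CM\right]<0.$$

If $\dot X(t_0)$ were zero, the fact that $X\ge0$ before $t_0$ would force $F(t_0)\ge0$. Thus $\dot X(t_0)<0$, which is possible only for $t_0=\tau$. This proves (b) in case (ii).

## Appendix E: Small amplitudes and the bound on the period

Here $R$ is fixed. We pass to subsequences without comment, and $(\eta,m)$ denotes the limit of the parameters.

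### 1. Small amplitudes

Suppose the amplitudes $r_n$ tend to zero. We have $\max|\dot X_n|\le\max|F|/\eta_n$. The splitting at $s_0$ in Appendix B then shows that $X_n/r_n$ is bounded, and locally precompact, in $C^1$.

After translating a maximum to $t=0$, we obtain a bounded solution of the linear equation with maximum $1$. Its Fourier transform is supported on the real zeros of $D(i\omega)$. By Theorem 1, $\eta=\eta_c$ and the limit is $\cos\omega_ct$.

The interval of length $\tau_n$ on which $X_n\ge0$ contains $0$ and has zeros of $X_n$ as endpoints. It must converge to $[-\pi/2\omega_c,\pi/2\omega_c]$. This proves (c).

### 2. The limit of long periods

Suppose $\tau_n\to\infty$. By (c), the amplitudes are bounded below. Let $t_n^*\in(0,\tau_n)$ be a maximum point.

If both $t_n^*$ and $\tau_n-t_n^*$ tend to infinity, we translate $t_n^*$ to zero. Otherwise we do not translate, and $|X_n|$ attains its maximum at a bounded time. Either way, we obtain a Lipschitz limit

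$$Z\not\equiv0,\qquad Z\ge0\ \text{on }[0,\infty).$$

It solves Eq. (1) where $|Z|<L-d/2$, with local $C^1$ convergence. Where $Z>L-d$, it satisfies $m\ddot Z+\eta\dot Z\le-1/2$. Thus $Z$ has no local minimum in that layer and cannot remain there.

*The limit tends to rest.* Let $\ell$ and $\ell'$ be the lower and upper limits of $Z$ as $t\to\infty$. If $\ell=\ell'>0$, then $F\to-W'(\ell)<0$, which is impossible for a bounded path.

Suppose $\ell<\ell'$, and put $y_*=(\ell+\ell')/2$. Choose $h_j\to\infty$ with $Z(h_j)=y_*$. Choose local minimum points $t_j>h_j$ such that $Z\ge Z(t_j)$ on $[h_j,t_j]$ and $Z(t_j)\to\ell$. Then $F(t_j)\ge0$, and $t_j-h_j$ is bounded below.

By (B1) and (B3), $e^{bs}K(\ell,y_*,s)\le-c$ for $s\ge s_0$. By (B2), the same holds near $(\ell,y_*)$. The contributions to $F(t_j)$ are therefore as follows.

- The times in $[h_j,t_j]$ contribute at most $-ce^{-b(t_j-h_j)}$. All these contributions are nonpositive, and the times just after $h_j$ give the bound.
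- On $[h_j/2,h_j]$ we have $Z\ge Z(t_j)-o(1)$. By (B1) and (B2), these times contribute at most $o(1)e^{-b(t_j-h_j)}$.
- Earlier times contribute $O(e^{-b(t_j-h_j/2)})$.

Hence $F(t_j)<0$ for large $j$, a contradiction. We conclude that $Z\to0$. It follows that $F$, $\dot Z$, and $T$ also tend to zero.

*The case $\eta>\eta_\infty$.* At a fixed late time, $\mathcal E+T$ is arbitrarily small for all large $n$. By (C3), $X_n$ then stays in a neighborhood of the center where $\nu<\eta_n$, and $\mathcal E+T$ strictly decreases over each period. This contradicts periodicity.

From now on, $\eta\le\eta_\infty$.

*The slowest mode becomes positive.* Define

$$q(t)=\int_0^\infty e^{-bs}\sin[\kappa_1Z(t-s)]\,ds.$$

The function $e^{bt}q$ is nondecreasing for $t\ge0$. We claim that it is eventually positive.

In case (i), suppose it is not. Then $e^{bt}Z\ge0$ is integrable on $(0,\infty)$. A nonnegative $C^1$ function with lower limit zero has a sequence of times tending to infinity along which both it and its derivative tend to zero. Along such a sequence, $e^{2bt}\mathcal E\to0$. This contradicts (C2), which holds for $Z$ at late times.

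In case (ii), the claim is clear if we translated, since then $Z\ge0$ everywhere. Otherwise (D3) passes to the limit. The claim then follows from $Z\not\equiv0$ and $2x/\pi\le\sin x\le x$ on $[0,\pi/2]$.

*A positive slowest mode excludes one-sided decay.* Fix a small $\delta$, depending only on $R$. Move the time origin so that $q(0)>0$ and $Z,|\dot Z|\le\delta$ for $t\ge0$. By (B3), the negative times contribute at most $-ce^{-bt}$ to $F(t)$ for large $t$. Having accounted for them, we reset $Z=0$ for $t<0$.

Put $\rho(s)=(1+s^{-1/2})e^{-bs}$. For $|x|,|y|\le\delta$ and $|x-y|\le\delta s$, the kernel $K$ differs from its linear part by at most $C\delta^2(|x|+|y|)\rho(s)$. For $s\le1$ this follows from $1-e^{-(x-y)^2/4s}\le\delta^2s/4$ and the smoothness of $K_1$. For $s\ge1$ it follows from (B2) and oddness.

Using Eq. (4), we obtain for all large $t$

$$m\ddot Z+\eta\dot Z+\frac\gamma2Z-\int_0^\infty A(s)[Z(t)-Z(t-s)]\,ds+ce^{-bt}\le\delta\int_0^\infty\rho(s)Z(t-s)\,ds.\tag{E1}$$

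Integrate (E1) over a long interval. The derivative terms remain bounded, and so does the term with $A$, because $\int sA\,ds<\infty$. For $\delta\int\rho\,ds<\gamma/2$, this shows that $Z$ is integrable.

Integrating from $t$ to infinity now shows that $Z_1(t)=\int_t^\infty Z$ satisfies (E1), with a new $c$. The same argument applied to $Z_1$ shows that $Y(t)=\int_t^\infty Z_1$ is finite and satisfies (E1).

The function $Y$ is nonnegative, nonincreasing, and convex. Thus

$$\Delta(s)=Y(t-s)-Y(t)+s\dot Y(t)\ge0,$$

and (E1) becomes

$$m\ddot Y+(\eta-\eta_\infty)\dot Y+\frac\gamma2Y+\int A\Delta\,ds+ce^{-bt}\le\delta\int\rho\,[Y+s|\dot Y|+\Delta]\,ds.$$

The first two terms are nonnegative, and $\rho/A$ is bounded. For small $\delta$ we conclude that

$$\tfrac\gamma4Y+ce^{-bt}\le C\delta|\dot Y|,$$

where $C$ depends only on $R$.

If $\gamma/(4C\delta)>b$, the first term on the left forces $Y=o(e^{-bt})$. The second, integrated from $t$ to infinity, forces $Y\ge c'e^{-bt}$ with $c'>0$. This contradiction proves (d).

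## References

[1] Y. Hayashima, M. Nagayama, and S. Nakata, J. Phys. Chem. B **105**, 5353 (2001).

[2] M. Nagayama, S. Nakata, Y. Doi, and Y. Hayashima, Physica D **194**, 151 (2004).

[3] Y. Koyano, T. Sakurai, and H. Kitahata, Phys. Rev. E **94**, 042215 (2016); arXiv:1606.04196.

[4] A. Alexandre, L. Anderson, T. Collin-Dufresne, T. Guérin, and D. S. Dean, "Self-phoretic oscillatory motion in a harmonic trap," arXiv:2403.07426 (2024).

[5] L. Anderson and D. S. Dean, "Self-phoretic oscillatory motion in a one-dimensional channel," arXiv:2602.15657 (2026).

[6] X. Chen, S.-I. Ei, and M. Mimura, Netw. Heterog. Media **4**, 1 (2009).

[7] J. R. Cannon, *The One-Dimensional Heat Equation* (Addison-Wesley, 1984).

[8] P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).

[9] R. D. Nussbaum, J. Funct. Anal. **19**, 319 (1975).

[10] V. Benci and F. Giannoni, Ann. Inst. H. Poincaré Anal. Non Linéaire **6**, 73 (1989).

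[11] K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985).

[12] R. A. Smith, Proc. R. Soc. Edinburgh A **85**, 153 (1980).
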